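\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[colorlinks]{hyperref}

\newcommand{\foq}{\textnormal{\textsc{foq}}}
\newcommand{\pfoq}{\textnormal{\textsc{pfoq}}}
\newcommand{\fbqp}{\textnormal{\textsc{fbqp}}}
\newcommand{\SIZE}{\textnormal{\textsc{qsize}}}
\newcommand{\LEV}{\textnormal{\textsc{qlevel}}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kw}[1]{\textnormal{\textbf{#1}}}
\newcommand{\asg}{\mathrel{{*}{=}}}
\newcommand{\PR}{\mathrm{P}}
\newcommand{\ST}{\mathrm{S}}
\newcommand{\ia}{\mathrm{i}}
\newcommand{\sa}{\mathrm{s}}
\newcommand{\xa}{\mathrm{x}}
\newcommand{\bb}{\mathrm{b}}
\newcommand{\pa}{\bar{\mathrm{p}}}
\newcommand{\qa}{\bar{\mathrm{q}}}
\newcommand{\level}{\mathrm{level}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\IN}{\mathrm{in}}
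\newcommand{\OUT}{\mathrm{out}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{A programming language characterizing quantum circuit size up to polylogarithmic factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Characterizing quantum circuit size}
\institute{}
\maketitle

\begin{abstract}
Hainry, P\'echoux and Silva showed that the fragment \pfoq{} of the quantum language \foq{} characterizes \fbqp{} and compiles to circuits of polynomial size. We prove that the correspondence between programs and circuits holds exponent by exponent. Every terminating \foq{} program that makes at most $L$ calls per quantum branch on $n$ qubits compiles to a circuit of size quasi-linear in $n+L$. Conversely, one \pfoq{} program runs every circuit with polylogarithmic overhead. The same method simulates $t$ steps of a quantum Turing machine exactly with $O(t\log^2 t)$ gates, improving Yao's bound $O(t^2)$.
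\end{abstract}

\section{Introduction}

\paragraph{Motivations.}
The language \foq{} of Hainry, P\'echoux and Silva~\cite{HPS23} combines first-order recursion with a quantum case statement. Its cost measure, the \emph{level}, counts procedure calls and charges a quantum case only for its more expensive branch. The main results of~\cite{HPS23} are that a syntactic fragment \pfoq{} is sound and complete for \fbqp{}, and that it compiles to circuits of polynomial size. They identify programs with circuits up to a polynomial. They do not say whether a program of level $n^2$ is worth a circuit of size about $n^2$, or conversely.

The difficulty is that two branches of a program may address different qubits at the same moment, and may finish at different moments. A circuit does neither. Nor can it keep a record of what each branch has done, since the record would prevent the branches from interfering. Existing compilers merge matching calls from different branches. They are known to meet the level only on fragments whose syntax forces the calls to match.

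\paragraph{Contribution.}
We show that level and circuit size agree up to polylogarithmic factors. For a program $\PR$ on $n$ qubits, put $N=n+\level_\PR(n)+2$.
\begin{itemize}
\item Every terminating \foq{} program compiles to a circuit of size $O(N\log^3N)$ with no error if it uses finitely many angles. In general it compiles to size $O(N\log^3N\log(N/\varepsilon))$ with error $\varepsilon$ (Theorem~\ref{thm:compile} and Corollary~\ref{cor:compile}). No syntactic restriction is needed.
\item A fixed \pfoq{} procedure of linear level runs any circuit of size $t$ on $O(t\log^3t)$ qubits (Lemma~\ref{lem:universal}).
\item Consequently, for every $c\geq1$, programs of cost $\tilde O(n^c)$ compute exactly the same functions as uniform circuits of size $\tilde O(n^c)$ (Theorem~\ref{thm:main}). The union over $c$ gives a characterization of \fbqp{}, as in~\cite{HPS23}.
\item Any $t$ steps of a multi-tape quantum Turing machine (QTM) are simulated exactly by a circuit of size $O(t\log^2t)$ (Theorem~\ref{thm:qtm}).
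\end{itemize}
The compiler arranges memory as a hierarchy of caches, where a cache of size $2^k$ is refreshed about once in $2^k$ steps of each branch. The arrangement is determined by counters held in uniform superposition, so it keeps no trace of the past. Refreshes are postponed to fixed dates, and the resulting delays are erased exactly at the end.

\paragraph{Related work.}
Implicit characterizations of quantum polynomial time go back to~\cite{DMZ10,Yam20}. In~\cite{HPS23}, a program is simulated by a QTM in time $O(n+n\cdot\level_\PR(n))$, and a \pfoq{} program is compiled in time $O(n^{2|\PR|+1})$. The same authors later obtained size $O(\level_\PR(n))$ for \pfoq{} programs that have no integer parameter and always shrink their argument in one fixed way~\cite{HPS25}. Without the second condition their bound loses a factor $n$. Silva, Guernut and Lewis~\cite{SGL26} extend the bound without overhead to a larger class of uniform programs. We reduce the overhead to polylogarithmic on all of \pfoq{}, and on all other terminating programs as well. On the uniform fragments the earlier bounds remain better by a polylogarithmic factor. We treat the language of~\cite{HPS23}, and not the extension with halving and several parameters used in~\cite{SGL26}. The need to synchronize branches is studied in~\cite{YVC24}. The machine of~\cite{ZY25} runs branches in parallel, which bounds time but not the number of gates.

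Yao~\cite{Yao93} simulates $t$ steps of a QTM with $O(t^2)$ gates. Molina and Watrous~\cite{MW19} obtain linear depth, with quadratic size. We know of no earlier subquadratic bound. For deterministic machines, Pippenger and Fischer~\cite{PF79} obtain $O(t\log t)$, and the hierarchy of caches comes from their work and from~\cite{HS66}. Their simulation depends on the history of the heads, so it does not apply directly to heads in superposition.

Calling operations of different costs at different rates, through buffers and a clock in superposition, is an idea of Belovs, Jeffery and Yolcu~\cite{BJY24}, whose implementation of transducers has bounded error. Low~\cite{Low26} combines such clocks with oblivious amplitude amplification. Lemma~\ref{lem:rare} is an exact version of this technique for bounded delays. Our treatment of tests follows reversible flowcharts~\cite{YAG08}, and Lemma~\ref{lem:universal} adapts the classical evaluation of circuits on tapes by divide and conquer~\cite{Pip77}.

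\section{First-order quantum programming language}

\paragraph{Syntax and well-formedness.}
We recall \foq{} from~\cite{HPS23}. Below, $c\in\mathbb N$ and $f:\Z\to[0,2\pi)$.
\[
\begin{array}{rcl}
\ia&::=&c\mid\xa\mid\ia+c\mid\ia-c\mid|\sa|\\
\bb&::=&\ia>\ia\mid\ia\geq\ia\mid\ia=\ia\mid\bb\wedge\bb\mid\bb\vee\bb\mid\neg\bb\\
\sa&::=&\mathrm{nil}\mid\pa\mid\sa\ominus[\ia]\\
\mathrm U&::=&\mathrm{NOT}\mid\mathrm R_Y^f(\ia)\mid\mathrm{Ph}^f(\ia)\\
\ST&::=&\kw{skip};\mid\sa[\ia]\asg\mathrm U;\mid\ST\ \ST\mid\kw{if }\bb\kw{ then }\ST\kw{ else }\ST\\
&&\mid\kw{qcase }\sa[\ia]\kw{ of }\{0\to\ST,1\to\ST\}\mid\kw{call }g[\ia](\sa);
\end{array}
\]
A program is a list of declarations $\kw{decl }g[\xa](\pa)\{\ST\}$, one for each procedure name used, followed by a main statement whose only variable is the input list $\qa$. We take polynomial-time approximability of $f$ to mean that $f(j)$ can be computed within $2^{-k}$ in time polynomial in $k$ and the absolute value of $j$. This assumption matters only for the uniformity of circuits.

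\paragraph{Semantics.}
A statement is evaluated in an \emph{environment} $(l,x)$, where $l$ is a list of distinct qubits and $x\in\Z$. The expression $\sa\ominus[\ia]$ removes entry number $\ia$ from $\sa$, and is empty if there is no such entry. The operators $\mathrm R_Y^f(j)$ and $\mathrm{Ph}^f(j)$ denote $R_Y(f(j))$ and $Ph(f(j))$, where
\[
R_Y(\theta)=\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix},
\qquad Ph(\theta)=\begin{pmatrix}1&0\\0&e^{i\theta}\end{pmatrix}.
\]
We call $f(j)$ the \emph{angle} of the gate. The unitary $\sem\ST$ and the level of $\ST$ are defined as follows.
\begin{itemize}
\item Skips and gates have their usual meaning and level $0$. A conditional has the unitary and the level of the selected branch.
\item $\sem{\ST_1\,\ST_2}=\sem{\ST_2}\sem{\ST_1}$, and the levels add.
\item A quantum case denotes $\Pi_0\sem{\ST_0}+\Pi_1\sem{\ST_1}$, where $\Pi_y$ projects the control qubit on $\ket y$. Its level is the maximum of the two levels.
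\item A call on the empty list denotes the identity and has level $1$. Any other call denotes the procedure body, in the environment given by the arguments, and adds $1$ to its level.
\end{itemize}
It is an error to access a missing qubit, or to access the control qubit of a quantum case inside its branches. A program $\PR$ \emph{terminates} if, for every $n$, the unfolding of its main statement from $([1,\dots,n],0)$ is finite and free of errors. This defines $\sem\PR$ on $n$ qubits and $\level_\PR(n)$. The nesting depth of calls is at most $\level_\PR(n)$.

An error-free program is in \pfoq{} if two conditions hold. Each call between mutually recursive procedures has an argument $\pa\ominus[\ia_1]\cdots\ominus[\ia_k]$ with $k\geq1$. Each path through the conditionals and quantum cases of a body contains at most one such call. These programs terminate and have polynomial level~\cite{HPS23}, and their nesting depth is $O(n)$. CNOT and SWAP are definable statements.

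\begin{example}\label{ex:shift}
This \pfoq{} program reads a distance in unary from the end of its input, and then shifts qubits by that distance.
\[
\begin{array}{l}
\kw{decl }\mathrm{seek}[\xa](\pa)\{\kw{qcase }\pa[|\pa|]\kw{ of }\{0\to\kw{call }\mathrm{seek}[\xa+1](\pa\ominus[|\pa|]);,\\
\hspace{14em}1\to\kw{call }\mathrm{move}[\xa](\pa\ominus[|\pa|]);\}\},\\
\kw{decl }\mathrm{move}[\xa](\pa)\{\kw{if }\xa>1\wedge|\pa|\geq\xa\kw{ then}\\
\qquad\mathrm{SWAP}(\pa[1],\pa[\xa])\ \ \kw{call }\mathrm{move}[\xa](\pa\ominus[1]);\ \kw{else skip};\}\\
{::}\ \kw{call }\mathrm{seek}[1](\qa);
\end{array}
\]
Its level is at most $n+1$, but it swaps qubits for $\Theta(n^2)$ different pairs $(x,|l|)$. A compiler that emits one copy of a body for each such pair produces $\Omega(n^2)$ gates. Corollary~\ref{cor:compile} gives $O(n\log^3n)$.
\end{example}

\paragraph{Locality.}
The \emph{anchors} of $(l,x)$ are the numbers $0$, $x$ and $|l|$. Given a threshold $\kappa_0$, the \emph{type} of $(l,x)$ is the triple of differences between anchors, each truncated to $[-\kappa_0,\kappa_0]$. A \emph{description} of a number writes it as an anchor plus a constant in $[-\kappa_0,\kappa_0]$.

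\begin{lemma}\label{lem:local}
For each program there is a threshold $\kappa_0$ such that the type determines:
\begin{enumerate}
\item the value of each Boolean expression, and a description of the value of each integer expression;
\item whether each list expression is empty and, if not, descriptions of the positions of $l$ that it omits, of which there are at most $\kappa_0$;
\item whether each qubit $\sa[\ia]$ exists and, if so, a description of its position in $l$;
\item the order between all these numbers and the anchors.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on expressions. If $\sa$ is nonempty and omits $j$ positions, then $|\sa|=|l|-j$. Entry $i$ of $\sa$ then exists when $1\leq i\leq|l|-j$. Its position in $l$ is $i+j'$ for some $j'\leq j$, found by comparing $i,\dots,i+j$ with the omitted positions. So every number that occurs is an anchor plus a constant bounded in terms of the program, and every test compares two such numbers. A large enough threshold decides all these tests.\qed
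\end{proof}

\section{Quasi-linear soundness}\label{sec:sound}

\paragraph{Circuits.}
Circuits consist of CNOT and one-qubit gates, and their size counts gates and wires. A circuit $C$ \emph{implements $U$ with error $\varepsilon$} if $\|C(\psi\otimes\ket0)-(U\psi)\otimes\ket0\|\leq\varepsilon$ for all unit vectors $\psi$, where $\ket0$ is the all-zero state of the ancillas. Implicit constants may depend on the program or machine under consideration. The following theorem is proved in Section~\ref{sec:compile}.

\begin{theorem}\label{thm:compile}
Let $\PR$ be a terminating \foq{} program, $n\geq2$ and $N=n+\level_\PR(n)+2$. Let $\theta_1,\dots,\theta_b$, with $b\geq1$, be real numbers such that every angle used by $\PR$ on $n$ qubits is the sum of a subset of them. Then a circuit of size $O(bN\log^3N)$ implements $\sem\PR$ on $n$ qubits with no error. If $\PR\in\pfoq$, it has $O(bn\log n)$ wires. Given the $\theta_\beta$ and the subsets, the circuit can be constructed in time polynomial in $N$ and $b$.
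\end{theorem}

\begin{corollary}\label{cor:compile}
Let $\PR$ be a terminating \foq{} program. If its functions $f$ have finite range, then $\sem\PR$ is implemented with no error in size $O(N\log^3N)$. In all cases, for $0<\varepsilon<1$, it is implemented with error $\varepsilon$ in size $O(N\log^3N\log(N/\varepsilon))$, by a circuit constructible in time polynomial in $N$ and $\log(1/\varepsilon)$.
\end{corollary}
\begin{proof}
For the first claim, let the $\theta_\beta$ be the values of the functions. For the second, take $\theta_\beta=2\pi2^{-\beta}$ for $\beta\leq b$, and round every angle to a multiple of $\theta_b$. Each gate changes by $O(2^{-b})$ in operator norm. Errors add in a sequence. In a quantum case the error is the maximum over the branches, since the operator is block diagonal. The total error is thus $O(N2^{-b})$, and $b=\log_2(N/\varepsilon)+O(1)$ suffices.\qed
\end{proof}

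\paragraph{Size classes and level classes.}
We use one circuit for all input lengths between two consecutive powers of two. For a word $w$, let $j(w)$ be the least $j$ with $|w|<2^j$. Let $U_j$ be a unitary on $m_j\geq2^j$ qubits, for each $j\in\mathbb N$. The sequence $(U_j)$ \emph{computes} $F:\{0,1\}^*\to\{0,1\}^*$ if there is $p>\frac12$ such that, for all $w$, measuring $U_{j(w)}\ket{w10\cdots0}$ gives a word beginning with $1^{|F(w)|}0F(w)$ with probability at least $p$.

Write $\tilde O(2^{cj})$ for $2^{cj}(j+2)^{O(1)}$. Let $\mathcal G=\{R_Y(\pi/4),Ph(\pi/4),\mathrm{CNOT}\}$ be the universal gate set used in~\cite{HPS23}.

\begin{definition}
Let $c\geq1$ be real. The class $\SIZE_c$ consists of the functions computed by circuits $C_j$ over $\mathcal G$ that have size $\tilde O(2^{cj})$ and can be generated in time $2^{O(j)}$.

For a set $\mathcal P$ of programs, $F\in\LEV_c(\mathcal P)$ if there are a terminating $\PR\in\mathcal P$ and lengths $m_j\geq2^j$, computable in time $2^{O(j)}$, such that
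\[m_j+\level_\PR(m_j)=\tilde O(2^{cj})\]
and the restrictions of $\sem\PR$ to $m_j$ qubits compute $F$.
\end{definition}

By the equivalence between QTMs and uniform circuits~\cite{Yao93}, the union of the classes $\SIZE_c$ is \fbqp{}, up to the encoding of inputs and outputs. As in~\cite{HPS23}, the input of a program is padded to provide workspace.

\begin{theorem}\label{thm:sound}
For every $c\geq1$, $\LEV_c(\foq)\subseteq\SIZE_c$.
\end{theorem}
\begin{proof}
Apply Corollary~\ref{cor:compile} on $m_j$ qubits with $\varepsilon=(p-\frac12)/8$. By the Solovay--Kitaev theorem~\cite{DN06}, the circuit can be rewritten over $\mathcal G$ in polynomial time, with a further error $\varepsilon$ up to a global phase and a polylogarithmic factor in size. The success probability drops by at most $4\varepsilon$, so it stays bounded away from $\frac12$.\qed
\end{proof}

\section{Quasi-linear completeness}

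\paragraph{A universal procedure.}
We first give an interpreter for circuits.

\begin{lemma}\label{lem:universal}
There is a \pfoq{} procedure $\mathrm{run}$, of level $O(n)$ on $n$ qubits, with the following property. From a circuit $C$ over $\mathcal G$ of size $t\geq2$ one can compute in polynomial time a number $a$ and a word $z$, with $a+|z|=O(t\log^3t)$, such that for all $a'\geq a$ the statement $\kw{call }\mathrm{run}[1](\qa);$ maps $\ket\psi\ket{0^{a'}}\ket z$ to $(C\ket\psi)\ket{0^{a'}}\ket z$.
\end{lemma}
\begin{proof}
Let $\pa'$ stand for $\pa$ without its last three qubits. Let $\mathrm W$ be the statement that swaps $\pa[1]$ and $\pa[\xa]$ if $2\leq\xa\leq|\pa|-3$, and skips otherwise. The body of $\mathrm{run}[\xa](\pa)$ skips if $|\pa|<5$. Otherwise, nested quantum cases on the last three qubits select one of eight instructions:
\[
\begin{array}{l@{\qquad}l}
\textit{stop}&\kw{skip};\\
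\textit{home}&\kw{call }\mathrm{run}[1](\pa');\\
\textit{right}&\kw{call }\mathrm{run}[\xa+1](\pa');\\
\textit{drop}&\kw{call }\mathrm{run}[\xa-1](\pa'\ominus[1]);\\
\textit{swap}&\mathrm W\ \ \kw{call }\mathrm{run}[\xa](\pa');\ \ \mathrm W\\
\textit{gate }G\in\mathcal G&G\text{ on }\pa[1]\text{, or on }\pa[1],\pa[2];\ \ \kw{call }\mathrm{run}[\xa](\pa');
\end{array}
\]
This procedure is error-free, belongs to \pfoq{} and has linear level. The word $z$ will list instructions from right to left, ending with \textit{stop}.

View the other qubits as cells holding \emph{items}. The \emph{front} is the first cell still in the list, and the \emph{cursor} is the cell at position $x$. A \textit{drop} advances the front and leaves the cursor on its cell. When the calls return, all swaps are undone in reverse order. The net effect is therefore the product of the gate instructions, each acting on the original cells of its items. It suffices to bring the right items to the front for each gate of $C$.

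\emph{Transport.} Let the front be at cell $y$, and let $y+\mu\leq y_1<\dots<y_\mu$. To send the first $\mu$ items to cells $y_1,\dots,y_\mu$, issue \textit{home}. Then, for each $i$, issue \textit{right} until the cursor reaches $y_i$, followed by \textit{swap} and \textit{drop}. This takes $O(y_\mu-y)$ instructions and advances the front by $\mu$.

\emph{Permutation.} Consider a block of $2^k$ items at the front. Two transports interleave a prefix of the block with the remaining suffix, in any prescribed pattern, into the next $2^k$ cells. The inverse of an interleaving is a stable partition into two classes. By radix sort, any permutation is a product of $k$ stable partitions, and hence also of $k$ interleavings. So the block can be permuted arbitrarily with $O(k2^k)$ instructions, advancing the front by $k2^k$.

\emph{Recursion.} Suppose that a block of $2^{j+1}$ items at the front contains all the items of a circuit with $2^j$ gates, some of which may be identities. We construct at most $t_j$ instructions that apply the circuit and advance the front by exactly $s_j$. They leave the same items, in a known order, in the block at the new front, and they touch no cell beyond that block.

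For $j=0$, exchange the two items if necessary and apply the gate, so that $s_0=0$. For $j\geq1$, treat the two halves of the circuit in turn. A half involves at most $2^j$ items. Permute the block so that they lie in its second half. Transport the first half of the block a distance $2^{j+1}+s_{j-1}$ to the right. Then apply the construction for $j-1$. It leaves its own block immediately before the transported items, so the full block is again at the front. Thus
\[
s_j=2s_{j-1}+O(j2^j),\qquad t_j=2t_{j-1}+O(s_j),
\]
which gives $s_j=O(j^22^j)$ and $t_j=O(j^32^j)$. Take $j=\lceil\log_2t\rceil$ and $a=s_j+2^{j+1}$.\qed
\end{proof}

\paragraph{Completeness.}
The word $z$ need not be part of the input, because a gate function can supply it. This is where the uniformity of circuits corresponds to the approximability of gate functions.

\begin{theorem}\label{thm:main}
For every real $c\geq1$,
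\[\LEV_c(\pfoq)=\LEV_c(\foq)=\SIZE_c.\]
Moreover, \pfoq{} programs of linear level suffice.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:sound}, it remains to turn circuits $C_j$ witnessing $F\in\SIZE_c$ into a program. Let $C_j$ have $q_j$ wires, and let $a_j,z_j$ be given by Lemma~\ref{lem:universal}. Put $m_{-1}=1$, and let $m_j$ be the least power of two that is at least $2m_{j-1}$ and at least $2(q_j+a_j+|z_j|)$. Since $c\geq1$, we have $m_j=\tilde O(2^{cj})$.

The intervals $(m_j/2,m_j]$ are disjoint. For $i$ in the $j$-th interval, let $f(i)=\pi/2$ if letter $i$ of $0^{m_j-|z_j|}z_j$ is $1$. Let $f(i)=0$ in all other cases. As $m_j\geq2^j$, the value $f(i)$ can be determined in time polynomial in $i$. Add to $\mathrm{run}$ the following declaration and main statement:
\[
\begin{array}{l}
\kw{decl }\mathrm{load}[\xa](\pa)\{\kw{if }|\pa|>\xa\kw{ then}\\
\qquad\pa[|\pa|]\asg\mathrm R_Y^f(|\pa|);\ \kw{call }\mathrm{load}[\xa+1](\pa\ominus[|\pa|]);\ \kw{else skip};\}\\
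{::}\ \kw{call }\mathrm{load}[0](\qa);\ \kw{call }\mathrm{run}[1](\qa);
\end{array}
\]
This is a \pfoq{} program of linear level. On $m_j$ qubits, $\mathrm{load}$ visits exactly the second half, which is initially zero. Since $R_Y(\pi/2)\ket0=\ket1$, it writes $z_j$ at the end. Then $\mathrm{run}$ applies $C_j$ to the first $q_j$ qubits.\qed
\end{proof}

\section{Compilation to quasi-linear-size quantum circuits}\label{sec:compile}

We use the following known results. We also use that adding a control qubit to a circuit multiplies its size by at most a constant~\cite{Bar95}.

\begin{description}
\item[(A)] \emph{Oblivious amplitude amplification}~\cite{BCCKS14,GSLW19}. Let $C$ be unitary and $\Pi,\Pi'$ be orthogonal projectors. Suppose that $\Pi'C\Pi=\sin(\frac{\pi}{4\ell+2})A$ with $A^\dagger A=\Pi$ and $\ell\geq1$ an integer. Then $\bigl(-C(2\Pi-I)C^\dagger(2\Pi'-I)\bigr)^\ell C$ agrees with $A$ on the range of $\Pi$. For $\ell=1$ the sine is $\frac12$.
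\item[(B)] A deterministic multi-tape machine running for $\tau$ steps is simulated by a Boolean circuit of size $O(\tau\log\tau)$, constructible in time polynomial in $\tau$~\cite{PF79}. Such a machine can maintain a fixed number of double-ended queues in constant time per operation~\cite{LS81}.
\item[(C)] Suppose that Boolean circuits of size $s$ compute $(\sigma,y)\mapsto\phi_\sigma(y)$ and $(\sigma,\phi_\sigma(y))\mapsto y$ on some set of pairs $(\sigma,y)$. Then a circuit of $O(s)$ NOT, CNOT and Toffoli gates maps $\ket{\sigma,y,0}$ to $\ket{\sigma,0,\phi_\sigma(y)}$ on that set, and restores its scratch bits~\cite{Ben73}.
\end{description}

\paragraph{Rare gates.}
Consider a work register and a \emph{port} register with values $*,0,\dots,r$. The value $k$ is stored as the $k$-th unit vector of $\{0,1\}^{r+1}$, and $*$ as zero. Let $R$ be a unitary on both registers, and let $R_{k'k}$ be its block from port $k$ to port $k'$. Let $G_0,\dots,G_r$ be unitaries on the work register. A \emph{route} is a sequence $\pi=(k_1,\dots,k_t)$ of numbers in $\{0,\dots,r\}$. Define
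\[
V_\pi=G_{k_t}R_{k_tk_{t-1}}\cdots G_{k_1}R_{k_1*},\qquad
A_\pi=R_{*k_t}V_\pi,\qquad d(\pi)=\sum_i2^{k_i}.
\]
For the empty route, $V_\pi=I$ and $A_\pi=R_{**}$. We call $d(\pi)$ the \emph{delay}.

\begin{lemma}\label{lem:rare}
Let $R$ and $G_k$ have circuits of sizes $c_R$ and $g_k$, and let $\Lambda\geq\max(2,2^r)$. There is a circuit $C$ of size $O\bigl(\Lambda(c_R+\log\Lambda+\sum_kg_k2^{-k})\bigr)$, whose ancillas include the port, with the following property. If $V_\pi\psi=0$ whenever $d(\pi)>\Lambda$, then the component of $C(\psi\otimes\ket0)$ with all ancillas zero is $\frac12\sum_\pi A_\pi\psi$.
\end{lemma}
\begin{proof}
Let $K$ be the least power of two with $K\geq4\Lambda$. Put $D_k=2^k$ and $D_*=K$. Add a \emph{slot} register of $\log_2K$ qubits, and prepare in it the uniform superposition of $0,\dots,K/4-1$. For $\tau=0,\dots,K-1$, perform the following \emph{tick}.
\begin{enumerate}
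\item XOR the slot with $\tau\bmod D_k$, where $k$ is the current port. Apply $R$ if the slot is zero. XOR the slot again with $\tau\bmod D_k$, for the now current port $k$.
\item For each $k\leq r$ such that $2^k$ divides $\tau+1$, apply $G_k$ if the port is $k$.
\end{enumerate}
Finally apply a Hadamard gate to every slot qubit. Step 1 costs $O(c_R+\log K)$ gates, and $G_k$ is applied $K/2^k$ times. This gives the size bound.

Step 1 sends $\ket{k,\tau\bmod D_k}\phi$ to $\sum_{k'}\ket{k',\tau\bmod D_{k'}}R_{k'k}\phi$, and fixes the components in all other slots. By linearity we can follow components separately. A component placed in port $k\neq*$ at tick $\tau$ is next affected by step 1 at tick $\tau+2^k$. In between, it receives $G_k$ exactly once. A component that starts in slot $s$ is first affected at tick $s$. A component placed in port $*$ at tick $\tau$ stays in slot $\tau$ and is never affected again.

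Components whose route has delay above $\Lambda$ vanish. All others return to port $*$ at a tick $s+d(\pi)<K$. Hence the state after the last tick is
\[
\frac1{\sqrt{K/4}}\sum_{s<K/4}\ \sum_\pi\ket{*,\,s+d(\pi)}\,A_\pi\psi .
\]
Every slot value has overlap $1/\sqrt K$ with the uniform superposition. So after the Hadamard gates, each $A_\pi\psi$ has coefficient $\sqrt{K/4}/\sqrt K=\frac12$ in slot zero, whatever its delay.\qed
\end{proof}

\paragraph{Walks.}
Fix a constant $d$. A \emph{walk} has a position $h\in\Z^d$ and a memory of qubits that includes a \emph{control} register. Each basis state of the control prescribes a \emph{move}: stop, stay, or add $\pm1$ to one coordinate of $h$. Let $\Pi_a$ project on the control states with move $a$. At position $h$ the walk applies a linear map $B_h$ to the memory, and then makes the prescribed move.

An \emph{input} $\psi$ is an arbitrary state of some designated data qubits, with the rest of the memory in a fixed basis state whose move is stop. Let $e=(e_1,\dots,e_t)$, with $t\geq0$, be a sequence of moves other than stop, visiting the positions $h^0=0,h^1,\dots,h^t$. Put $h(e)=h^t$, and define the \emph{branch}
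\[
\psi_e=\Pi_{e_t}B_{h^{t-1}}\cdots\Pi_{e_1}B_{h^0}\psi .
\]
The walk has \emph{time} $T$ if $\psi_e=0$ whenever $t>T$, for all inputs. Given $r\geq1$, its \emph{result} is the coherent sum
\[
A\psi=\sum_e\ket{h(e)\bmod2^{r+1}}\ \Pi_{\mathrm{stop}}B_{h(e)}\psi_e .
\]

For $u,v\in(\Z/2^{r+1}\Z)^d$, let $u[k]\in\{0,1\}^d$ collect the bits of weight $2^k$ of the coordinates of $u$. A \emph{layout} consists of a unitary $B$ on the memory, and of unitaries $E_k(\alpha,\alpha')$ for $0\leq k\leq r$ and $\alpha,\alpha'\in\{0,1\}^d$ that do not touch the control. With
\[E(u,v)=E_0(u[0],v[0])\cdots E_r(u[r],v[r]),\]
we require, for all inputs and all $e$, that
\begin{equation}\label{eq:layout}
B\,E(u,v)\,\psi_e=E(u,v)\,B_{h(e)}\psi_e\quad\text{whenever }u-v\equiv h(e)\pmod{2^{r+1}}.
\end{equation}
Thus $E(u,v)$ brings the relevant part of the memory to a fixed place, where $B$ acts.

\begin{lemma}\label{lem:walk}
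Consider a walk with $W$ memory qubits and time $T\geq2^r$, whose result $A$ is an isometry. Suppose that it has a layout in which each $E_k(\alpha,\alpha')$ has a circuit of size $c_k$, and that $B$ and the decoding of moves have circuits of size $c_B$. Then $A$ is implemented with no error by a circuit of size
\[
O\Bigl(W+Tr\bigl(c_B+\log T+\textstyle\sum_kc_k2^{-k}\bigr)\Bigr)
\]
on $O(W+c_B+\log T)$ wires.
\end{lemma}
\begin{proof}
Add counters $u,v\in(\Z/2^{r+1}\Z)^d$. A move $+1$ increments the corresponding coordinate of $u$, and a move $-1$ increments that of $v$. Start by preparing the uniform superposition of all $\ket{s,s}$ and applying $E(u,v)$, controlled by the counters.

We define two port values from the move and the counters. The value $\mathit{pre}$ is $*$ for stop and $0$ for stay. Otherwise it is the number of trailing ones of the counter named by the move, capped at $r$. The value $\mathit{post}$ is defined in the same way with trailing zeros. Let $R$ exchange the port values $*$ and $\mathit{post}$, apply $B$, and then exchange $*$ and $\mathit{pre}$. Let $G_k$ undo $E_0,\dots,E_k$, increment the counter named by the move if there is one, and apply $E_k,\dots,E_0$ again. Then
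\[c_R=O(c_B+r),\qquad g_k=O(c_B+r+c_0+\dots+c_k).\]

If $\mathit{pre}=k$, the increment changes only the bits of weight at most $2^k$. So $G_k$ maps $\ket{u,v}E(u,v)\phi$ to $\ket{u',v'}E(u',v')\phi$, where $u',v'$ are the new counters. Afterwards $\mathit{post}=k$, so the next $R$ begins by resetting the port to $*$.

Let $e^+$ and $e^-$ count the positive and negative moves of $e$ in each coordinate. By~\eqref{eq:layout} and induction on the length of $e$, each pair $(s,e)$ follows one route $\pi(s,e)$. Up to the common normalization, it contributes
\[
\ket{s+e^+,s+e^-}\,E(s+e^+,s+e^-)\,\psi_e
\]
to the image of the initial state under $V_{\pi(s,e)}$, and there are no other contributions.

Only sequences of length at most $T$ contribute. A counter has at least $k$ trailing ones once in every $2^k$ increments, so such a route visits port $k$ at most $T/2^k+2d$ times. Its delay is at most $\Lambda=(r+1)T+4d\,2^r=O(Tr)$. Lemma~\ref{lem:rare} therefore yields, in the component where its ancillas are zero, one half of
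\[
2^{-d(r+1)/2}\sum_e\sum_v\ket{v+h(e),v}\,E(v+h(e),v)\,\Pi_{\mathrm{stop}}B_{h(e)}\psi_e .
\]
Here we substituted $v=s+e^-$. For each fixed $e$, this ranges over all values as $s$ does.

Now undo $E(u,v)$ and subtract $v$ from $u$. The register $v$ is left in the uniform superposition, independently of $e$, and Hadamard gates return it to zero. We obtain $\frac12A\psi$. Apply (A) with $\ell=1$, where $\Pi$ projects on the inputs with zero ancillas, and $\Pi'$ tests that $v$ and the ancillas of Lemma~\ref{lem:rare} are zero. Both reflections have size linear in the number of wires. The size bound follows from $\sum_k2^{-k}(c_0+\dots+c_k)\leq2\sum_kc_k2^{-k}$.\qed
\end{proof}

\paragraph{Quantum Turing machines.}
The simplest layout is that of a tape. Recall that a QTM $M$ is well-formed if its one-step evolution $U_M$ preserves norms~\cite{BV97}. We allow any fixed number of tapes, and each head may move left, move right or stay.

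\begin{theorem}\label{thm:qtm}
Let $M$ be a well-formed QTM and $t\geq2$. There is a circuit of size $O(t\log^2t)$, on $O(t)$ wires, that applies $U_M^t$ with no error to every superposition of configurations whose heads are on cell $0$ and whose tapes are blank outside $[-t,t]$. Its gates belong to a finite set depending only on $M$.
\end{theorem}
\begin{proof}
Let $M$ have $d$ tapes. Write $U_M=\sum_{a\in\{-1,0,1\}^d}\Sigma_aQ_a$, where $\Sigma_a$ displaces the heads by $a$, and $Q_a$ acts on the state and the scanned cells. Each $Q_a$ is a block of $U_M$, so $\|Q_a\|\leq1$. Choose $\ell$ with $\gamma=\sin\frac\pi{4\ell+2}\leq3^{-d}$. The contraction $3^d\gamma Q_a$ is the upper left block of a unitary $\tilde Q_a$ that uses one more qubit.

Prepare a uniform superposition of the $3^d$ values of $a$, apply $\tilde Q_a$ and $\Sigma_a$, and undo the preparation. The block of this operator with zero ancillas is $\gamma U_M$. By (A), a step of $M$ is therefore a fixed sequence of two kinds of operations: unitaries on the state, the ancillas and the scanned cells, and unit head moves controlled by the ancillas.

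Put the state, these ancillas and a program counter in the control register. Then $t$ steps of $M$ become a walk with $c_B=O(\log t)$, all of whose branches have the same length $T_0=O(t)$. Its result is a composition of unitaries applied to the input, hence an isometry. Take the least $r$ with $2^r>\max(T_0,t)$, and $T=2^r$. The heads stay in $(-2^r,2^r)$, so we can use circular tapes of $2^{r+1}$ cells.

We describe the layout for one tape; the tapes are treated independently. For $k<r$, let $E_k$ rotate the cells in $(-2^{k+1},2^{k+1})$ cyclically by $(v[k]-u[k])2^k$. Let $E_r$ rotate the whole tape by $(v[r]-u[r])2^r$. Put $h_k=\sum_{j<k}(u[j]-v[j])2^j$, so that $|h_k|<2^k$. The scanned cell is initially at $h_{r+1}$ modulo $2^{r+1}$, and $E_k$ takes it from $h_{k+1}$ to $h_k$. It ends at $h_0=0$, where $B$ acts. This proves~\eqref{eq:layout}. As $c_k=O(2^k)$, Lemma~\ref{lem:walk} gives size $O(t\log^2t)$.

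Apart from classical reversible gates and Hadamard gates, the circuit uses only finitely many local unitaries, with a bounded number of controls.\qed
\end{proof}

\paragraph{Marked words.}
A program needs a richer layout, because calls delete entries and can make $x$ jump. A \emph{marked word} is a finite binary word with three marks, called \emph{front}, \emph{cursor} and \emph{back}. Each mark sits between two letters or at an end. The \emph{shape} of the word is its length together with the positions of the marks. We store the shape in unary, separately from the letters, and we regard the letters as distinct individuals.

An \emph{edit} moves a mark across one letter, deletes the letter just left of a mark, or makes the cursor jump onto one of the other marks. The letters adjacent to a mark are at distance $1$ from it. Let $\cut_\rho\,\omega$ be obtained from $\omega$ by erasing all letters at distance more than $\rho$ from every mark. It has at most $6\rho$ letters.

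\begin{lemma}\label{lem:cut}
If a sequence $\sigma$ of at most $\lambda$ edits applies to $\omega$, then it applies to $\cut_{\rho+\lambda}\,\omega$, and $\cut_\rho(\sigma(\cut_{\rho+\lambda}\,\omega))=\cut_\rho(\sigma\omega)$.
\end{lemma}
\begin{proof}
Write $\omega\succ_\rho\omega'$ if $\omega'$ arises from $\omega$ by erasing some letters at distance more than $\rho$ from every mark. The $\rho$ letters on each side of each mark are then the same in both words, so $\cut_\rho\,\omega=\cut_\rho\,\omega'$. If $\rho\geq1$, an edit has the same effect on both words. It decreases the distance from a remaining letter to the set of marks by at most one, so the edited words are related by $\succ_{\rho-1}$. Iterate from $\omega\succ_{\rho+\lambda}\cut_{\rho+\lambda}\,\omega$.\qed
\end{proof}

\begin{lemma}\label{lem:edit}
Let $\rho\geq2$. For words $\omega$ of length $O(\rho)$ and sequences $\sigma$ of $O(\rho)$ edits that apply to them, a reversible circuit of size $O(\rho\log\rho)$ computes
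\[
\ket{\sigma,\omega,0,0}\mapsto\ket{\sigma,0,\cut_\rho(\sigma\omega),\mathit{res}} .
\]
The residue $\mathit{res}$ consists of the shape of $\omega$ and the letters that were deleted or erased. The place to which each letter goes depends only on $\sigma$ and the shape of $\omega$.
\end{lemma}
\begin{proof}
By (B) and (C), it suffices to compute the map and its inverse in time $O(\rho)$ with double-ended queues. Keep the four segments delimited by the marks in four queues, with their lengths in unary. The finite control records the order of the marks, and reorders coinciding marks freely. Moving a mark transfers one letter between two queues. A deletion transfers one letter to the residue.

For a jump, merge the two segments adjacent to the cursor by transferring the letters of the shorter one, and reuse the emptied queue at the target mark. Finding the shorter segment takes time proportional to its length, up to an additive constant. That length is at most the distance $\Phi$ from the cursor to the nearest other mark. Initially $\Phi=O(\rho)$. Other edits increase $\Phi$ by at most one, and a jump resets it to zero. All edits together thus take time $O(\rho)$. The cut takes one more pass over the segments.

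The sequence of transfers depends only on $\sigma$ and the shape of $\omega$. To invert the map, read the shape from the residue, run the algorithm on dummy letters while recording its transfers, and undo these transfers in reverse order on the actual letters.\qed
\end{proof}

\paragraph{From programs to walks.}
We can now prove Theorem~\ref{thm:compile}. Let $r$ be least such that $2^r$ exceeds $n$ plus the nesting depth of calls. Then $2^r=O(N)$. We construct a walk with $d=1$, whose position $h\in[0,2^r)$ is the number of active calls.

\medskip\noindent\emph{Words and labels.}
Let $\kappa>\kappa_0$ be a constant fixed below, and let $\Delta=\kappa2^{r+1}$. We represent an environment $(l,x)$ by $O(b)$ marked words. In each of them the front, cursor and back come after $\Delta$, $\Delta+x$ and $\Delta+|l|$ letters respectively.
\begin{itemize}
\item The \emph{list word} consists of $\Delta$ zeros, the qubits of $l$, and $\Delta$ zeros.
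\item For each function $f$ of $\PR$ and each $\beta\leq b$ there is a \emph{table word} of length $n+2\Delta$. Its letter number $\Delta+j$ says whether $\theta_\beta$ occurs in the sum for $f(j)$. This letter is arbitrary if $f(j)$ is not used.
\end{itemize}

The \emph{label} of a call with nonempty argument is the pair formed by the call statement and the type of the caller's environment. There are finitely many labels. By Lemma~\ref{lem:local}, a label determines sequences of edits, of bounded length, that turn the caller's words into the callee's. In the list word, treat the omitted positions in decreasing order: bring the mark of the appropriate anchor just after the position, delete the letter, and readjust the marks by bounded amounts. In the table words, only the back mark moves, once for each omitted position. Finally, put the cursor on the anchor of the integer argument and shift it by a bounded amount.

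Choose $\kappa$ to bound the lengths of these sequences. A chain of nested calls makes at most $\kappa2^r$ edits on each word. So the marks stay at distance at least $\kappa2^r$ from the ends, and all edits apply. By Lemma~\ref{lem:local}, the images of the current words under $\cut_{2\kappa}$ determine the type. They also contain the qubit and the table letters needed by the current statement, at places determined by that statement and their shapes.

\medskip\noindent\emph{The walk.}
The memory contains the control, a stack of $2^{r+2}$ cells, word registers $Z_0,\dots,Z_{r+1}$, residue registers and scratch qubits. The register $Z_{r+1}$ holds the words of the initial environment, and the data qubits are its $n$ list entries. The other word registers, the residues and the scratch qubits are zero. At position $h$, the stack cells $2^r,\dots,2^r+h-1$ hold the labels of the active calls, and these determine the current environment. Cell $2^r+h$ is the \emph{current cell}. All other cells are blank, and a blank stands for no edits.

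The control has states $\IN(\ST)$ and $\OUT(\ST)$ for each occurrence of a statement, whose move is stay. It has states $\mathrm{up}_g$ and $\mathrm{down}_g$ for each procedure $g$, whose moves are $+1$ and $-1$. It also has an initial state $\mathrm{idle}$, whose move is stop. If the control is $\IN(\ST)$ for a gate $\ST$, the map $B_h$ first applies that gate to the data. In all cases it then makes a transition from this table.
\[
\begin{array}{l@{\quad}l}
\text{Statement }\ST&\text{Transitions}\\\hline
\text{skip, gate, empty call}&\IN(\ST)\to\OUT(\ST)\\
\ST_1\,\ST_2&\IN(\ST)\to\IN(\ST_1),\ \OUT(\ST_1)\to\IN(\ST_2),\ \OUT(\ST_2)\to\OUT(\ST)\\
\kw{if},\ \kw{qcase}&\IN(\ST)\to\IN(\ST_y),\ \OUT(\ST_y)\to\OUT(\ST)\\
\text{nonempty call of }g&(\IN(\ST),\mathrm{blank})\to(\mathrm{up}_g,\lambda),\ (\mathrm{down}_g,\lambda)\to(\OUT(\ST),\mathrm{blank})\\
\text{body of }g&\mathrm{up}_g\to\IN(\ST),\ \OUT(\ST)\to\mathrm{down}_g\\
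\text{main statement}&\mathrm{idle}\to\IN(\ST),\ \OUT(\ST)\to\mathrm{idle}
\end{array}
\]
Here $y$ is the present value of the Boolean test, or the present basis value of the control qubit. The second component of a pair is the current cell, and $\lambda$ is the label of $\ST$ in the current environment. The other transitions require a blank current cell and leave it blank.

Split the branches of the walk further, according to their successive control states. We claim the following for each $\ST$ met in the unfolding of $\PR$, with the corresponding stack. Every nonzero branch from $\IN(\ST)$ reaches $\OUT(\ST)$ at the same position and with the same stack. It makes no more nonempty calls than the level of $\ST$. The sum of these branches, each taken at its first such arrival, acts on the data as $\sem\ST$.

This follows by induction on the unfolding. For a sequence, the two sums multiply. For a call, the label is read back and erased in the caller's environment. For a conditional, the environment is unchanged, so the test has the same value on exit. For a quantum case, entering $\ST_y$ applies $\Pi_y$ to the control qubit. No step inside $\ST_y$ modifies that qubit, since $\PR$ is error-free. The exit transition therefore applies, and the sum is $\Pi_0\sem{\ST_0}+\Pi_1\sem{\ST_1}$.

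There are $O(1)$ steps between consecutive changes of position. Hence the walk has time $T=O(N)$, and we may take $T\geq2^r$. Its result is $\sem\PR$ on the data, with everything else restored.

\medskip\noindent\emph{The layout.}
Put $\delta_k=u[k]-v[k]+1\in\{0,1,2\}$ for $k<r$, and $\delta_r=u[r]\oplus v[r]$. Suppose that $u-v\equiv h\pmod{2^{r+1}}$ and $0\leq h<2^r$. The number $h-\sum_{k<r}(u[k]-v[k])2^k$ lies in $(-2^r,2^{r+1})$ and is congruent to $\delta_r2^r$ modulo $2^{r+1}$, so it equals $\delta_r2^r$. Writing $H_k=\sum_{j\geq k}\delta_j2^j$, we get
\begin{equation}\label{eq:digits}
H_0=2^r+h-1 .
\end{equation}

Let $\rho_k=\kappa2^{k+1}$. The operator $E_k$ does two things. First, for each word in $Z_{k+1}$, it applies the circuit of Lemma~\ref{lem:edit} with $\rho=\rho_k$ and with the edits specified by the first $\delta_k2^k$ stack cells. The output goes to $Z_k$ and to a fresh residue register. Second, it rotates the first $2^{k+2}$ stack cells to the left by $\delta_k2^k$. The words in $Z_{k+1}$ have length $O(\rho_k)$, so $c_k=O(b(k+1)2^k)$.

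After $E_r,\dots,E_k$ have been applied, the following two statements hold.
\begin{enumerate}
\item The first $2^{k+1}$ stack cells are the original cells $H_k+1,\dots,H_k+2^{k+1}$.
\item $Z_k$ holds the image under $\cut_{\rho_k}$ of the words obtained from the initial ones by the edits in the original cells $1,\dots,H_k$.
\end{enumerate}
Both hold for $k=r$ by definition, and follow for smaller $k$ by downward induction. The first uses $\delta_k2^k\leq2^{k+1}$. The second uses Lemma~\ref{lem:cut}, since $E_k$ makes at most $\kappa2^{k+1}=\rho_{k+1}-\rho_k$ edits on each word. By~\eqref{eq:digits}, after $E(u,v)$ the first stack cell is the current cell, and $Z_0$ holds the image under $\cut_{2\kappa}$ of the current words.

We let $B$ act on the control, the first stack cell and $Z_0$. If the control calls for a gate, $B$ applies it to the appropriate letter of the list word. For an angle $f(j)$, it applies $R_Y(\theta_\beta)$ or $Ph(\theta_\beta)$ controlled by the appropriate letter of the $\beta$-th table word of $f$, for each $\beta\leq b$. These rotations compose to the required gate.

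Then $B$ makes the transition. Once the type and the values of the qubits are fixed, each pair formed by a control state and a cell content is the source of at most one transition, and the target of at most one. So the table extends to a permutation of a constant number of qubits, controlled by the list word in $Z_0$. Thus $B$ is unitary and $c_B=O(b)$.

The place to which $E(u,v)$ sends each letter, and all the shapes that it writes, depend only on $u$, $v$ and the stack cells below the current one. The map $B_h$ modifies none of these. It modifies only the control, the current cell and at most one data qubit, and $B$ makes the same changes at their new places. This proves~\eqref{eq:layout}.

\medskip\noindent\emph{The size.}
We have $\sum_kc_k2^{-k}=O(br^2)$ and $W=O(br2^r)$. Lemma~\ref{lem:walk} gives an exact circuit of size
\[
O\bigl(Nr(b+\log N+br^2)\bigr)=O(bN\log^3N).
\]
The fixed initial contents of the memory are written and erased by NOT gates. If $\PR\in\pfoq$, then $2^r=O(n)$ and $\log N=O(\log n)$, so there are $O(bn\log n)$ wires.

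Finally, the level and nesting depth of a call depend only on the procedure, $x$ and $|l|$. There are $O(N^2)$ reachable triples, so $r$ and $T$ can be computed in polynomial time by memoization. Every other step of the construction is explicit and takes polynomial time. This completes the proof of Theorem~\ref{thm:compile}.\qed

\end{document}
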